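\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
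\newcommand{\dH}{\mathrm{d}_{\mathrm{H}}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Sharp decoupling inequalities for random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
We find the order of the dependence between the traces of random interlacements on two distant subsets of $\Z^d$, $d\geq3$. For any disjoint finite sets $K_1,K_2$ and any level $u$, the maximal correlation of the two traces and their total variation distance from independence are at most a constant times $\sqrt{\capa(K_1)\capa(K_2)}/\dist(K_1,K_2)^{d-2}$. Together with a matching lower bound, this proves the conjecture of de Bernardini, Gallesco and Popov that correlations have the same order as for the Gaussian free field. We also improve their bound on the distance between random interlacements and the noodle soup process to one that is optimal for balls, and we show that a different starting law for the noodles gives a better approximation.
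\end{abstract}

\section{Introduction and results}\label{s:intro}

Fix $d\geq 3$ and two disjoint nonempty finite sets $K_1,K_2\subset\Z^d$. Distances and diameters are Euclidean, $\BB_t(x)=\{y\in\Z^d:\|y-x\|<t\}$, and we abbreviate
\[
\ell=\dist(K_1,K_2),\qquad \kappa_i=\capa(K_i),\quad i=1,2 .
\]
We write $\I^u_B$ for the trace on $B$ of the random interlacements (RI) at level $u$. Our aim is to determine how far $\I^u_{K_1}$ and $\I^u_{K_2}$ are from being independent.

We start with the setting of de Bernardini, Gallesco and Popov~\cite{BGP19}, where
\begin{equation}\label{setting}
0\in K_1,\quad K_2=K_1+\hat x,\quad K=K_1\cup K_2,\quad V=\BB_R(0)\cup\BB_R(\hat x),\quad R=\tfrac{\|\hat x\|-1}{2},
\end{equation}
and the ratio $\delta=(\diam(K_1)\vee1)/\ell$ is small. Their \emph{noodle soup} (NS) consists of a Poisson number of independent simple random walks, started from the harmonic measure of $K$ and stopped on leaving $V$. The Poisson parameter is the mean number of RI excursions from $K$ to $V^c$. Let $\M^u_K$ be the trace of this soup on $K$. The main theorem of~\cite{BGP19} states that
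\begin{equation}\label{old}
\dtv(\I^u_K,\M^u_K)\leq C\sqrt u\,\frac{\kappa_1^{3/2}}{\ell^{d-2}},
\end{equation}
where $\dtv$ is the total variation distance between the laws.

We also consider the \emph{balanced} NS, whose trace is denoted by $\N^u_K$. The only difference is that a walk now starts at $x\in K$ with probability proportional to the chance that a walk from $x$ leaves $V$ before returning to $K$. This starting law is familiar from other couplings of excursions, see e.g.~\cite{CT16}.

\begin{thm}\label{t:NS}
There are $\delta_0,C_1>0$, depending only on $d$, such that in the setting~\eqref{setting} with $\delta\leq\delta_0$ we have, for every $u>0$,
\begin{align}
\dtv(\I^u_K,\M^u_K)&\leq C_1\,(1\wedge u\kappa_1)\,\frac{\kappa_1}{\ell^{d-2}}\,\big(1+\delta\sqrt{u\kappa_1}\big),\label{NS1}\\
\dtv(\I^u_K,\N^u_K)&\leq C_1\,(1\wedge u\kappa_1)\,\frac{\kappa_1}{\ell^{d-2}} .\label{NS2}
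\end{align}
Both bounds remain true when the traces are replaced by the multisets of excursions.
\end{thm}

Up to a constant, these bounds are never worse than~\eqref{old}. When $u\kappa_1\geq1$, the first gains a factor $\delta+(u\kappa_1)^{-1/2}$ and the second a factor $(u\kappa_1)^{-1/2}$.

The next theorem makes no assumption on the shapes, sizes or relative position of the two sets, and it applies to more than the traces. If a trajectory $\xi$ visits a finite set $B$, let $\xi|_B$ be the ordered list of its maximal segments contained in $B$. Let $\omega^u_B$ be the multiset of these lists, over all RI trajectories at level $u$ that visit $B$. It determines $\I^u_B$ and the occupation times of all sites and edges in $B$. Denote by $\bP$ the law of $(\omega^u_{K_1},\omega^u_{K_2})$ and by $\bP_1,\bP_2$ its marginals, and put
\[
p_i=1\wedge\frac{\kappa_i}{\ell^{d-2}},\qquad
\chi^2=\sum_{n_1,n_2}\frac{\big(\bP(n_1,n_2)-\bP_1(n_1)\bP_2(n_2)\big)^2}{\bP_1(n_1)\bP_2(n_2)} .
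\]

\begin{thm}\label{t:gen}
There are $c_2,C_2>0$, depending only on $d$, such that the following hold for all disjoint nonempty finite sets $K_1,K_2$ and all $u>0$.
\begin{itemize}
\item[(i)] If $F_i$ is a square integrable function of $\omega^u_{K_i}$, $i=1,2$, then
\[
|\Cov(F_1,F_2)|\leq C_2\sqrt{p_1p_2}\,\sqrt{\Var F_1\,\Var F_2}.
\]
\item[(ii)] If $p_1p_2\leq c_2$, then $\chi^2\leq C_2\,p_1p_2$.
\item[(iii)] $\dtv(\bP,\bP_1\otimes\bP_2)\leq C_2\sqrt{p_1p_2}\,\sqrt{(1\wedge u\kappa_1)(1\wedge u\kappa_2)}$.
\end{itemize}
\end{thm}

For bounded functions of the traces, the relevant quantity is therefore
\[
\E=\sqrt{(1\wedge u\kappa_1)(1\wedge u\kappa_2)}\;\frac{\sqrt{\kappa_1\kappa_2}}{\ell^{d-2}} .
\]

\begin{cor}\label{c:cov}
For all disjoint nonempty finite sets $K_1,K_2$, all $u>0$ and all functions $f_i:\{0,1\}^{K_i}\to[0,1]$,
\[
\big|\Cov\big(f_1(\I^u_{K_1}),f_2(\I^u_{K_2})\big)\big|\leq C_2\,\E\leq C_2\frac{\sqrt{\capa(K_1)\capa(K_2)}}{\dist(K_1,K_2)^{d-2}} .
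\]
\end{cor}

Our last result gives matching lower bounds. Here $u$ has to be bounded, because the trace on a fixed finite set becomes deterministic as $u\to\infty$.

\begin{thm}\label{t:low}
For every $u_0>0$ there is $c_3=c_3(d,u_0)>0$ such that the following hold for $0<u\leq u_0$.
\begin{itemize}
\item[(i)] If $\ell\geq\diam(K_1)\vee\diam(K_2)$, there are increasing $f_i:\{0,1\}^{K_i}\to[0,1]$ with
\[
\Cov\big(f_1(\I^u_{K_1}),f_2(\I^u_{K_2})\big)\geq c_3\,\E .
\]
\item[(ii)] Under the assumptions of Theorem~\ref{t:NS}, $\dtv(\I^u_K,\N^u_K)\geq c_3(1\wedge u\kappa_1)\kappa_1/\ell^{d-2}$. If moreover $K_1$ is a ball centered at the origin, then
\[
\dtv(\I^u_K,\M^u_K)\geq c_3\min\Big\{1,\ (1\wedge u\kappa_1)\frac{\kappa_1}{\ell^{d-2}}\big(1+\delta\sqrt{u\kappa_1}\big)\Big\}.
\]
\end{itemize}
\end{thm}

To our knowledge, the best covariance bounds previously available for arbitrary functions were Sznitman's $Cu\kappa_1\kappa_2/\ell^{d-2}$, see~\cite[(2.15)]{Szn10}, and the right side of~\eqref{old}, see~\cite[Corollary 1.2]{BGP19}. Corollary~\ref{c:cov} contains both. As an example, fix $u$ and take two balls of large radius $t$. The three bounds are then of respective orders
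\[
\Big(\frac{t^2}{\ell}\Big)^{d-2},\qquad \Big(\frac{t^{3/2}}{\ell}\Big)^{d-2},\qquad \Big(\frac{t}{\ell}\Big)^{d-2},
\]
so the balls decouple as soon as $\ell\gg t$. In the same example, Theorems~\ref{t:NS} and~\ref{t:low} show that $\dtv(\I^u_K,\M^u_K)$ is of order
\[
1\wedge\Big[\Big(\frac t\ell\Big)^{d-2}+\frac{t^{(3d-4)/2}}{\ell^{d-1}}\Big].
\]
Hence the original NS approximates RI exactly when $\ell\gg t^{(3d-4)/(2d-2)}$, and the balanced one exactly when $\ell\gg t$.

For the Gaussian free field, Popov and R\'ath~\cite[Proposition 1.1]{PR15} proved that the largest covariance of $[0,1]$-valued functions is of order $\sqrt{\kappa_1\kappa_2}/\ell^{d-2}$ when $\ell$ is at least the two diameters. The analogous statement for RI was conjectured in the introduction of~\cite{BGP19}. Corollary~\ref{c:cov} and Theorem~\ref{t:low}(i) prove it for every fixed $u$. For monotone functions, much smaller errors are known if one is allowed to change $u$ slightly~\cite{PT15}, also in a conditional form~\cite{AP18}. Theorem~\ref{t:gen} has a conditional consequence with no change of level. Since $p_2\leq1$, we may let $K_2$ increase to the set of all sites at distance at least $\ell$ from $K_1$. Revealing the RI on this infinite set thus moves the law of $\I^u_{K_1}$ by at most $C_2\sqrt{\kappa_1/\ell^{d-2}}$ in mean total variation.

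The proof of~\eqref{old} refines the soft local times method, following~\cite{BGP18}. We use $L^2$ estimates on Poisson space instead. For Theorem~\ref{t:NS} we compute the rate at which an excursion can be inserted into the RI, possibly joining two trajectories, and we show that this rate has small variance. Bounding the distance to a Poisson law by such a variance is the scaled Fisher information method of Kontoyiannis, Harremo\"es and Johnson~\cite{KHJ05}. For Theorem~\ref{t:gen} we work with the maximal correlation, as in~\cite{PR15}. The Fock space representation reduces the problem to a single trajectory; see Chang and Chen~\cite[Theorem 1.2]{CC24} for the corresponding reduction for L\'evy processes. We then condition on the visits to a surface separating the two sets, and use the classical submultiplicativity of maximal correlations (cf.~\cite[Lemma 2.1]{CC24}). The main new estimate is Proposition~\ref{p:HS}, which bounds the dependence between one set and this surface.

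Section~\ref{s:not} fixes notation and lists the known results we need. Section~\ref{s:con} describes two decompositions of a trajectory, and Section~\ref{s:comp} uses the first of them to compare RI with the balanced NS. Section~\ref{s:tool} contains the random walk estimates. The results above are proved in Sections~\ref{s:p1}--\ref{s:p3}.

\section{Notations and definitions}\label{s:not}

The letters $c,C$ stand for positive constants that may change from line to line. Except in Section~\ref{s:p3}, they and the constants implicit in $O(\cdot)$ and $\asymp$ depend only on $d$. We write $x\sim y$ for neighbours, $\partial_eB$ for the set of sites outside $B$ with a neighbour in $B$, and $B^{(r)}=\{x:\dist(x,B)<r\}$. A finite nearest-neighbour path $z$ with $n\geq0$ steps has first point $z^-$, last point $z^+$ and weight $w(z)=(2d)^{-n}$. Reversing a path does not change its weight.

Let $P_x$ be the law of the simple random walk $X$ started at $x$, and $P_e=\sum_xe(x)P_x$ for a measure $e$. Set
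\[
H_B=\inf\{n\geq0:X_n\in B\},\qquad \tau_B=\inf\{n\geq1:X_n\in B\},\qquad T_B=H_{B^c}.
\]
The Green function is $g$, and $g_U$ is the Green function of the walk killed at time $T_U$. For finite sets $B\subset U$ and $x\in B$, put
\begin{gather*}
e_B(x)=P_x[\tau_B=\infty],\qquad e_{B,U}(x)=P_x[T_U<\tau_B],\qquad \capa(B)=\sum_{x\in B}e_B(x),\\
h_B(y,x)=P_y[H_B<\infty,\,X_{H_B}=x],\qquad h_B(y)=P_y[H_B<\infty].
\end{gather*}
By reversal, for $y\notin B$ the number $h_B(y,x)$ is the $P_x$-expected number of visits to $y$ before $\tau_B$.

We use the following facts from~\cite[Sections 4.3, 4.6, 6.3 and 6.5]{LL10}. The capacity is monotone and subadditive, and $\capa(\BB_t(0))\asymp t^{d-2}$ for $t\geq1$. For a constant $c_g>0$ and $x\neq y$,
\begin{equation}\label{green}
g(x,y)=c_g\|x-y\|^{2-d}+O(\|x-y\|^{-d}).
\end{equation}
The last exit decomposition reads
\begin{equation}\label{last}
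h_B(y)=\sum_{x\in B}g(y,x)e_B(x),\qquad P_y[H_B<T_U]=\sum_{x\in B}g_U(y,x)e_{B,U}(x).
\end{equation}
If $\dist(y,B)\geq C(\diam(B)\vee1)$, then
\begin{equation}\label{harm}
h_B(y,x)\asymp\dist(y,B)^{2-d}e_B(x),\qquad x\in B.
\end{equation}
If $t\geq C$ and $f\geq0$ is harmonic in $\BB_t(x)$, the Harnack inequality and the difference estimate give
\begin{equation}\label{harnack}
f\asymp f(x)\ \text{ on }\BB_{3t/4}(x),\qquad |f(y)-f(x)|\leq C\frac{\|y-x\|}{t}f(x)\ \text{ for }y\in\BB_{t/2}(x).
\end{equation}

We call a nonempty finite set $K$ \emph{$r$-thin} if $\capa(K)\leq c_0r^{d-2}$. Here $c_0=c_0(d)$ is a small constant, which will be decreased finitely many times. Since $\capa(K)\geq1/g(0,0)$, thinness forces $r$ to be large. By~\eqref{green} and~\eqref{last}, if $K$ is $r$-thin, then
\begin{equation}\label{thin}
h_B(y)\leq\tfrac12\qquad\text{whenever }B\subset K\text{ and }\dist(y,B)\geq r/4 .
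\end{equation}

The RI at level $u$ is a Poisson process of doubly infinite transient trajectories modulo time shift, with intensity $u\nu$, and $\I^u$ is the union of their ranges~\cite{Szn10}. We only need the following property of $\nu$: on the set of trajectories that visit a finite set $B$, the path from the first visit to $B$ onwards is distributed according to $P_{e_B}$. In particular, $\IP[\I^u_B=\emptyset]=e^{-u\capa(B)}$.

Let $\omega$ be a Poisson process with finite intensity $\mu$, possibly with atoms. Write $D_\xi F=F(\omega+\bdelta_\xi)-F(\omega)$ and $F^{(n)}(\xi_1,\dots,\xi_n)=\IE[D_{\xi_1}\cdots D_{\xi_n}F]$. For square integrable $F,F_1,F_2$, the Fock space representation and the Poincar\'e inequality~\cite[Theorems 18.6 and 18.7]{LP17} state that
\begin{align}
\Cov(F_1,F_2)&=\sum_{n\geq1}\frac1{n!}\int F_1^{(n)}F_2^{(n)}\,d\mu^{\otimes n},\label{fock}\\
\Var F&\leq\int\IE[(D_\xi F)^2]\,\mu(d\xi).\label{poinc}
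\end{align}
The Mecke formula~\cite[Theorem 4.4]{LP17} states that, for $f\geq0$,
\begin{equation}\label{mecke}
\IE\sideset{}{^{\neq}}\sum_{\xi_1,\dots,\xi_n\in\omega}f(\xi_1,\dots,\xi_n,\omega)=\int\IE f\Big(\xi_1,\dots,\xi_n,\omega+\sum_i\bdelta_{\xi_i}\Big)\,d\mu^{\otimes n},
\end{equation}
where the sum is over ordered tuples of distinct points of $\omega$, counted with multiplicity.

Finally, the Hellinger distance between two laws on a countable set is defined by $\dH(\Pi,\Pi')^2=\sum(\sqrt\Pi-\sqrt{\Pi'})^2$. It satisfies $\dtv\leq\dH\leq\sqrt2$, and neither distance increases under a map. For the laws of Poisson processes with finite intensities $\mu,\mu'$ on a countable set, $\sum\sqrt{\Pi\Pi'}=\exp(-\frac12\sum(\sqrt\mu-\sqrt{\mu'})^2)$. This identity and the obvious coupling give
\begin{equation}\label{twopoisson}
\dH(\Pi,\Pi')^2\leq\sum(\sqrt\mu-\sqrt{\mu'})^2,\qquad \dtv(\Pi,\Pi')\leq\sum|\mu-\mu'| .
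\end{equation}

\section{Constructions using excursions}\label{s:con}

In this section and the next, $K$ is any $r$-thin set.

\subsection{The excursions of RI and the two NS processes}\label{s:exc}

Let $V\supset K^{(r)}$ be finite. For $x\in K$ we have
\begin{equation}\label{eKV}
e_K(x)=E_x\big[1-h_K(X_{T_V});\,T_V<\tau_K\big],
\end{equation}
so $e_K\leq e_{K,V}\leq2e_K$ by~\eqref{thin}. Let $\Sigma$ be the countable set of paths that start at some $x\in K$ with $e_{K,V}(x)>0$ and end on first leaving $V$. A trajectory visiting $K$ produces a word $\bz=z_1\cdots z_k$ with letters in $\Sigma$: the excursion $z_1$ runs from the first visit to $K$ until the next exit from $V$, the excursion $z_2$ starts at the following visit to $K$, and so on. We denote by $\II^u$ the multiset of all the excursions of the RI at level $u$, viewed as a point measure on $\Sigma$.

For $z,z'\in\Sigma$ define
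\begin{gather*}
m(z)=e_{K,V}(z^-)w(z),\qquad q(z,z')=\frac{h_K(z^+,z'^-)}{e_{K,V}(z'^-)},\\
a(z)=\frac{e_K(z^-)}{e_{K,V}(z^-)},\qquad b(z)=1-h_K(z^+).
\end{gather*}
Then $a,b\in[\frac12,1]$ and $m(\Sigma)\leq2\capa(K)$. By the Markov property, the $\nu$-mass of a word is
\begin{equation}\label{word}
\nu(z_1\cdots z_k)=a(z_1)\,m(z_1)\,q(z_1,z_2)\,m(z_2)\cdots q(z_{k-1},z_k)\,m(z_k)\,b(z_k).
\end{equation}

\begin{lem}\label{l:stat}
For every $z\in\Sigma$,
\begin{equation}\label{stat}
b(z)+\sum_{z'}q(z,z')m(z')=1,\qquad a(z)+\sum_{z'}m(z')q(z',z)=1 .
\end{equation}
The words beginning with $z$ have total mass $a(z)m(z)$, those ending with $z$ have total mass $m(z)b(z)$, and $\IE[\II^u(z)]=um(z)$.
\end{lem}

\begin{proof}
The first identity is immediate. For the second, \eqref{last} gives, for $y\notin V$,
\[
\sum_{z':\,z'^+=y}m(z')=\frac1{2d}\sum_{v\sim y}\sum_{x\in K}e_{K,V}(x)g_V(x,v)=\frac1{2d}\sum_{v\sim y}P_v[H_K<T_V].
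\]
Multiply by $h_K(y,x)$ and sum over $y\notin V$. On the right we obtain the decomposition of $P_x[T_V<\tau_K<\infty]$ according to the last visit to $V^c$ before $\tau_K$. Hence $\sum_{z'}m(z')h_K(z'^+,x)=e_{K,V}(x)-e_K(x)$, which is the second identity.

Now iterate this identity. The remainder tends to zero, because $\sum_{z'}q(z,z')m(z')\leq\frac12$. We find that the sum of $a(z_1)m(z_1)q(z_1,z_2)\cdots m(z_k)$ over all words ending with $z$ equals $m(z)$. The possible continuations of a trajectory after $z$ have total probability one, so the remaining claims follow from~\eqref{word}.
\end{proof}

The mean number of excursions is thus $um(\Sigma)$. It follows that the balanced NS $\NN^u$ and the NS $\MM^u$ are Poisson processes on $\Sigma$ with respective intensities
\begin{equation}\label{intens}
um\qquad\text{and}\qquad u\,\frac{a}{\bar a}\,m,\qquad\text{where }\ \bar a=\frac{\sum_za(z)m(z)}{m(\Sigma)}=\frac{\capa(K)}{m(\Sigma)}\in[\tfrac12,1].
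\end{equation}

\subsection{Skeletons and strings}\label{s:skel}

Now take $V=K^{(r)}$, and let $S$ be a finite set with $\partial_eV\subset S\subset V^c$. The \emph{skeleton} of a trajectory visiting $S$ is the sequence $\bs=(s_0,\dots,s_N)$ of its successive positions in $S$. The pieces between consecutive visits to $S$ are called \emph{bridges}. They are independent given the skeleton. Every visit to $K$ belongs to a bridge, and a bridge that visits $K$ lies in $V$ apart from its endpoints. The part of such a bridge between its first and last visits to $K$ is its \emph{string}. So a string is a path in $V$ with both ends in $K$, and a trajectory $\xi$ visiting $K$ produces a word of strings $\bz=z_1\cdots z_k$, $k\geq1$, which determines $\xi|_K$.

We introduce matrices indexed by $S$. Let $Q(s,s')=P_s[\tau_S<\infty,X_{\tau_S}=s']$ be the total weight of the bridges from $s$ to $s'$. Let $Q_0(s,s')$ be the weight of those that avoid $K$, and $Q_z(s,s')$ the weight of those with string $z$. Then $Q=Q_0+\sum_zQ_z$ and, by reversal,
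\begin{equation}\label{Qz}
Q_z(s,s')=\alpha(z^-,s)\,w(z)\,\alpha(z^+,s'),\qquad \alpha(x,s):=P_x[T_V<\tau_K,\,X_{T_V}=s].
\end{equation}
Put $G=\sum_{n\geq0}Q^n$, which is the restriction of $g$ to $S\times S$, and $G_0=\sum_{n\geq0}Q_0^n$.

Given $\bz=z_1\cdots z_k$ and $J=\{j_1<\dots<j_k\}\subset\{1,\dots,N\}$, let $Q^J_j=Q_{z_i}$ if $j=j_i$, and $Q^J_j=Q_0$ if $j\notin J$. The $\nu$-masses of the trajectories with a given skeleton, a given word of strings, or both, are
\begin{align}
\nu(\bs)&=e_S(s_0)\prod_{j=1}^NQ(s_{j-1},s_j)\;e_S(s_N),\label{nus}\\
\nu(\bz)&=e_S^{\top}G_0Q_{z_1}G_0\cdots Q_{z_k}G_0\,e_S,\label{nuz}\\
\nu(\bz,\bs)&=\sum_{|J|=k}e_S(s_0)\prod_{j=1}^NQ^J_j(s_{j-1},s_j)\;e_S(s_N).\label{nuzs}
\end{align}

\section{Comparison between RI and the balanced NS}\label{s:comp}

We return to the notation of Section~\ref{s:exc}, and set $\kappa=\capa(K)$ and $\theta=\kappa\max q$.

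\begin{prop}\label{p:comp}
For every $u>0$, we have $\dtv(\II^u,\NN^u)\leq C(1\wedge u\kappa)\,\theta$.
\end{prop}

\begin{proof}
The words of length one form a Poisson process with intensity $uabm$. To obtain $\NN^u$ from it, we add an independent Poisson process with intensity $u(1-ab)m$. To obtain $\II^u$, we add the longer words, whose total intensity is $u\sum_z a(z)(1-b(z))m(z)$. By~\eqref{stat}, both $1-a$ and $1-b$ are at most $2\theta$. Hence $\dtv(\II^u,\NN^u)\leq Cu\kappa\theta$, and we may assume from now on that $u\kappa\geq1$ and $\theta\leq1$.

Let $\omega$ be the Poisson process of words, with intensity $u\nu$. Fix $z\in\Sigma$, define
\[
\phi(z_1\cdots z_k)=\frac{q(z_k,z)}{u\,b(z_k)},\qquad \psi(z_1\cdots z_k)=\frac{q(z,z_1)}{u\,a(z_1)},
\]
and let
\[
\Lambda_z=a(z)b(z)+b(z)\sum_{\bz'\in\omega}\phi(\bz')+a(z)\sum_{\bz''\in\omega}\psi(\bz'')+\sideset{}{^{\neq}}\sum_{\bz',\bz''\in\omega}\phi(\bz')\psi(\bz'').
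\]
The four terms correspond to inserting $z$ as a new word, at the end of a word, at the beginning of a word, or as a link between two words. We claim that, for every finite point measure $n$ on $\Sigma$,
\begin{equation}\label{insert}
(n(z)+1)\,\IP[\II^u=n+\bdelta_z]=um(z)\,\IE[\Lambda_z;\,\II^u=n].
\end{equation}
Write $[\bz]$ for the multiset of letters of $\bz$. The left side of~\eqref{insert} is the expected number of occurrences of $z$ on the event $\{\II^u=n+\bdelta_z\}$. By~\eqref{mecke} it equals
\[
\sum_{\bz',\bz''}u\nu(\bz'z\bz'')\,\IP\big[\II^u+[\bz']+[\bz'']=n\big],
\]
where $\bz'$ and $\bz''$ may be empty. By~\eqref{word},
\[
\nu(\bz'z\bz'')=\big(u\nu(\bz')\phi(\bz')\big)\,m(z)\,\big(u\nu(\bz'')\psi(\bz'')\big),
\]
with the first bracket replaced by $a(z)$ if $\bz'$ is empty, and the second by $b(z)$ if $\bz''$ is empty. Applying~\eqref{mecke} again, to the nonempty words among $\bz',\bz''$, we obtain~\eqref{insert}.

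By Lemma~\ref{l:stat}, $u\nu(\phi)=1-a(z)$ and $u\nu(\psi)=1-b(z)$. Therefore
\[
\IE\Lambda_z=1,\qquad \Lambda_z^{(1)}=\phi+\psi,\qquad \Lambda_z^{(2)}=\phi\otimes\psi+\psi\otimes\phi,
\]
and the higher order terms vanish. The words have total $\nu$-mass $\kappa$, so the squared norms of $\phi$ and $\psi$ in $L^2(u\nu)$ are at most $t:=4\theta^2/(u\kappa)\leq4$. By~\eqref{fock},
\begin{equation}\label{varL}
\Var\Lambda_z\leq4t+2t^2\leq\frac{48\,\theta^2}{u\kappa}.
\end{equation}

Let $\Pi$ and $\Pi'$ be the laws of $\NN^u$ and $\II^u$, and let $f=\sqrt{\Pi'/\Pi}$. Since $(n(z)+1)\Pi(n+\bdelta_z)=um(z)\Pi(n)$, identity~\eqref{insert} says that $f(n+\bdelta_z)^2\Pi(n)=\IE[\Lambda_z;\II^u=n]$. Using $|\sqrt s-1|\leq|s-1|$ and Jensen's inequality, we get
\[
\sum_n\Pi(n)\big(f(n+\bdelta_z)-f(n)\big)^2=\IE\Big[\big(\sqrt{\IE[\Lambda_z\mid\II^u]}-1\big)^2\Big]\leq\Var\Lambda_z .
\]
Moreover, $\dH(\Pi,\Pi')^2=2(1-\Pi(f))\leq2(1-\Pi(f)^2)=2\Var_\Pi f$. So~\eqref{poinc} and~\eqref{varL} yield
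\[
\dtv(\II^u,\NN^u)^2\leq2\sum_zum(z)\Var\Lambda_z\leq192\,\theta^2 .\qedhere
\]
\end{proof}

\section{Toolbox}\label{s:tool}

Throughout this section, $K$ is $r$-thin and $p=\capa(K)/r^{d-2}$. The diameter of $K$ may be much larger than $r$.

\begin{lem}\label{l:q}
In the notation of Section~\ref{s:exc}, $\max q\leq Cr^{2-d}$. Thus $\theta\leq Cp$.
\end{lem}

\begin{proof}
Let $U=K^{(r/2)}$, $x\in K$ and $y\notin V$. A walk from $x$ must leave $U$ before it can visit $y$, and it does so at distance at least $r/2-1$ from $y$. Hence its expected number of visits to $y$ before $\tau_K$ satisfies $h_K(y,x)\leq Cr^{2-d}e_{K,U}(x)$. By~\eqref{thin}, $e_{K,U}\leq2e_K\leq2e_{K,V}$.
\end{proof}

For $x\in K$, consider the local escape probability $\tilde e(x)=P_x[T_{\BB_{r/2}(x)}<\tau_K]$.

\begin{lem}\label{l:loc}
We have $\sum_{x\in K}\tilde e(x)\leq C\capa(K)$, and $\sum_{x\in K}g(y,x)\tilde e(x)\leq C$ for all $y\in\Z^d$.
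\end{lem}

\begin{proof}
Partition $\Z^d$ into cubes $\sC$ of side $\lfloor r/(8\sqrt d)\rfloor$. If $x\in K\cap\sC$, the walk leaves $\BB_{r/2}(x)$ at distance at least $r/4$ from $\sC$. By~\eqref{thin},
\begin{equation}\label{etilde}
\tilde e(x)\leq2e_{K\cap\sC}(x),\qquad x\in K\cap\sC .
\end{equation}
For such $x$, the sites $y\notin\sC^{(r)}$ contribute at most $Cp\leq\frac12$ to the sum $\sum_yg(x,y)e_K(y)=1$. Thus $\sum_{y\in K\cap\sC^{(r)}}g(x,y)e_K(y)\geq\frac12$. Integrating against $e_{K\cap\sC}$ and using~\eqref{last}, we obtain $\capa(K\cap\sC)\leq2e_K(\sC^{(r)})$. Each site belongs to at most $C$ of the sets $\sC^{(r)}$, so the first bound follows from~\eqref{etilde}.

In the second sum, each cube contributes at most $2$, by~\eqref{etilde} and~\eqref{last}. There are at most $C$ cubes within distance $r$ of $y$. The others contribute at most $Cr^{2-d}\sum_x\tilde e(x)\leq Cp$ in total.
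\end{proof}

The next lemma is a variant of the classical $3G$ inequality. Put
\[
\Theta(x,x')=r^{2-d}\big(g(x,x')+r^{2-d}\big).
\]

\begin{lem}\label{l:3G}
Let $K^{(r)}\subset U\subset\Z^d$, let $x,x'\in K$, and let $y,y'\in U$ be at distance at least $r-1$ from $K$. Then
\[
g_U(y,x)\,g_U(x,x')\,g_U(x',y')\leq C\,\Theta(x,x')\,g_U(y,y').
\]
\end{lem}

\begin{proof}
Let $v,v'\in U\setminus\BB_{r/2}(x)$ and $B=\BB_{r/4}(x)$. The Markov property at $H_B$ gives $g_U(v,x)\leq Cr^{2-d}P_v[H_B<T_U]$. Together with~\eqref{harnack} for $g_U(\cdot,v')$ in $\BB_{r/2}(x)$, it also gives $g_U(v,v')\geq cP_v[H_B<T_U]\,g_U(x,v')$. Hence
\begin{equation}\label{3G}
g_U(v,x)g_U(x,v')\leq Cr^{2-d}g_U(v,v').
\end{equation}
If $\|x-x'\|<r/2$, then $g_U(x',y')\leq Cg_U(x,y')$ by~\eqref{harnack} in $\BB_{r-1}(x)$. Otherwise, \eqref{3G} with center $x'$ gives $g_U(x,x')g_U(x',y')\leq Cr^{2-d}g_U(x,y')$. In both cases,
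\[
g_U(x,x')g_U(x',y')\leq C\big(g(x,x')+r^{2-d}\big)g_U(x,y').
\]
Multiply by $g_U(y,x)$ and apply~\eqref{3G} with $v=y$ and $v'=y'$.
\end{proof}

Inequalities between matrices are meant entrywise.

\begin{lem}\label{l:pi}
In the notation of Section~\ref{s:skel}, there are numbers $\pi(z)\geq0$, indexed by the strings, such that
\[
\sum_z\pi(z)\leq Cp,\qquad Q_z\leq\pi(z)\,Q,\qquad G_0Q_zG_0\leq2\pi(z)\,G_0 .
\]
\end{lem}

\begin{proof}
For $x\in V$ and $s\in S$, let $\bar\alpha(x,s)=P_x[X_{T_V}=s]=\frac1{2d}\sum_{y\sim s}g_V(x,y)$. This is harmonic in $x\in V$. For $x\in K$, stopping the walk when it leaves $\BB_{r/2}(x)$ and applying~\eqref{harnack} in $\BB_r(x)$, we get $\alpha(x,s)\leq C\tilde e(x)\bar\alpha(x,s)$. Also, $\sum_{s'}\bar\alpha(x,s')g(s',s)=g(x,s)$ for $s\in S$, because $s\notin V$. So~\eqref{Qz} gives, for a string $z$ from $x$ to $x'$,
\begin{align*}
Q_z(s,s')&\leq C\,\tilde e(x)w(z)\tilde e(x')\;\bar\alpha(x,s)\bar\alpha(x',s'),\\
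(GQ_zG)(s,s')&\leq C\,\tilde e(x)w(z)\tilde e(x')\;g(s,x)g(x',s').
\end{align*}
We have $Q(s,s')\geq(2d)^{-2}\sum_{y\sim s,\,y'\sim s'}g_V(y,y')$. Hence Lemma~\ref{l:3G}, with $U=V$ and with $U=\Z^d$, shows that
\[
\bar\alpha(x,s)\bar\alpha(x',s')\leq C\frac{\Theta(x,x')}{g_V(x,x')}Q(s,s'),\qquad g(s,x)g(x',s')\leq C\frac{\Theta(x,x')}{g_V(x,x')}G(s,s').
\]
Consequently $Q_z\leq\pi(z)Q$ and $GQ_zG\leq\pi(z)G$, where
\[
\pi(z)=C\,\tilde e(x)\,\Theta(x,x')\,\tilde e(x')\,\frac{w(z)}{g_V(x,x')} .
\]
The weights of the strings from $x$ to $x'$ add up to $g_V(x,x')$. By Lemma~\ref{l:loc},
\[
\sum_z\pi(z)\leq C\sum_{x,x'\in K}\tilde e(x)\Theta(x,x')\tilde e(x')\leq C(p+p^2)\leq Cp,
\]
which is at most $\frac12$ if $c_0$ is small. Finally, $G=G_0+\sum_zG_0Q_zG\leq G_0+\frac12G$. Thus $G\leq2G_0$, and $G_0Q_zG_0\leq\pi(z)G\leq2\pi(z)G_0$.
\end{proof}

\section{Proof of Theorem~\ref{t:NS}}\label{s:p1}

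We work in the setting~\eqref{setting}, with $\delta_0$ small. Put $\rho=\diam(K_1)\vee1$, $T=T_V$ and $p=\kappa_1/\ell^{d-2}$. Then $R\asymp\ell$, $\kappa_1\leq\capa(K)\leq2\kappa_1$ and $p\leq C\delta^{d-2}\leq C\delta$. In particular, for $r=R/2$ the set $K$ is $r$-thin and $V\supset K^{(r)}$. Proposition~\ref{p:comp} and Lemma~\ref{l:q} give
\begin{equation}\label{IN}
\dtv(\II^u,\NN^u)\leq C(1\wedge u\kappa_1)\,p,
\end{equation}
which proves~\eqref{NS2}. In view of~\eqref{intens}, it remains to bound the oscillation of $a$.

\begin{lem}\label{l:osc}
For all $z,z'\in\Sigma$, we have $|a(z)-a(z')|\leq Cp\delta$.
\end{lem}

\begin{proof}
Define $k(x,y)=E_x[g(X_T,y)]=g(x,y)-g_V(x,y)$ and
\begin{equation}\label{Phi}
\Phi(x)=E_x[h_K(X_T)]=\sum_{y\in K}k(x,y)e_K(y).
\end{equation}
The function $\Phi$ is harmonic in $V$ and at most $Cp$. Choose $L=L(d)\geq2$ such that $h_{K_1}\leq\frac12$ outside $\BB_{L\rho}(0)$. By~\eqref{harnack}, $\Phi=\Phi(0)+O(p\delta)$ on $\BB_{L\rho+1}(0)$. So, for $v\in\partial_e\BB_{L\rho}(0)$,
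\begin{align*}
E_v\big[h_K(X_T)-\Phi(0);\,T<H_K\big]
&=\Phi(v)-\Phi(0)-E_v\big[\Phi(X_{H_K})-\Phi(0);\,H_K<T\big]\\
&=O(p\delta).
\end{align*}
The two balls that form $V$ are not adjacent, so $P_v[T<H_K]\geq\frac12$. Therefore $E_v[h_K(X_T)\mid T<H_K]=\Phi(0)+O(p\delta)$. If $z^-\in K_1$, then $1-a(z)$ is an average of these conditional expectations, by~\eqref{eKV} and the Markov property. Hence $1-a(z)=\Phi(0)+O(p\delta)$. In the same way, $1-a(z)=\Phi(\hat x)+O(p\delta)$ if $z^-\in K_2$.

We now compare $\Phi(0)$ with $\Phi(\hat x)$. On $K_i$ we have $e_K\leq e_{K_i}$, and~\eqref{last} gives $\kappa_i=\sum_ye_K(y)h_{K_i}(y)\leq e_K(K_i)+C\kappa_1p$. Thus
\begin{equation}\label{defect}
\sum_{y\in K_i}|e_{K_i}(y)-e_K(y)|\leq C\kappa_1p .
\end{equation}
By~\eqref{green}, $k(0,y)=k(0,0)+O(\delta\ell^{2-d})$ for $y\in K_1$, and $k(0,y)=g(0,y)=g(0,\hat x)+O(\delta\ell^{2-d})$ for $y\in K_2$. Since $p\leq C\delta$, we conclude that
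\[
\Phi(0)=\kappa_1\big(k(0,0)+g(0,\hat x)\big)+O(p\delta).
\]
The same expression is obtained for $\Phi(\hat x)$, as $k(\hat x,\hat x)=k(0,0)$.
\end{proof}

By the lemma, $|a/\bar a-1|\leq Cp\delta$. From~\eqref{twopoisson} and~\eqref{intens} we get
\begin{equation}\label{NM}
\dH(\NN^u,\MM^u)\leq C\sqrt{u\kappa_1}\,p\delta,\qquad \dtv(\NN^u,\MM^u)\leq Cu\kappa_1\,p\delta .
\end{equation}
Adding to~\eqref{IN} the first bound if $u\kappa_1\geq1$, and the second otherwise, we obtain~\eqref{NS1} for the multisets of excursions, and hence for the traces. \qed

\section{Proofs of Theorem~\ref{t:gen} and Corollary~\ref{c:cov}}\label{s:p2}

We first bound the dependence between the strings and the skeleton of a single trajectory. Sums over $\bz$ and $\bs$ are restricted to nonempty words and skeletons of positive mass.

\begin{prop}\label{p:HS}
Let $K$ be $r$-thin. In the notation of Section~\ref{s:skel},
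\[
\sum_{\bz,\bs}\frac{\nu(\bz,\bs)^2}{\nu(\bz)\nu(\bs)}\leq C\,\frac{\capa(K)}{r^{d-2}} .
\]
\end{prop}

\begin{proof}
Fix $\bz=z_1\cdots z_k$. By~\eqref{nus} and~\eqref{nuzs},
\begin{equation}\label{square}
\sum_\bs\frac{\nu(\bz,\bs)^2}{\nu(\bs)}=\sum_N\sum_{J,J'}\sum_{s_0,\dots,s_N}e_S(s_0)\prod_{j=1}^N\frac{Q_j^J(s_{j-1},s_j)\,Q_j^{J'}(s_{j-1},s_j)}{Q(s_{j-1},s_j)}\;e_S(s_N),
\end{equation}
where $J=\{j_1<\dots<j_k\}$ and $J'=\{j'_1<\dots<j'_k\}$ are subsets of $\{1,\dots,N\}$. We have $Q_0\leq Q$, and $Q_z\leq\pi(z)Q$ by Lemma~\ref{l:pi}. So the $j$-th factor is at most the $(s_{j-1},s_j)$ entry of
\[
\begin{cases}
Q_0&\text{if }j\notin J\cup J',\\
Q_{z_i}&\text{if }j=j_i\notin J',\\
Q_{z_l}&\text{if }j=j'_l\notin J,\\
\pi(z_l)Q_{z_i}&\text{if }j=j_i=j'_l .
\end{cases}
\]

List the elements of $J\cup J'$ in increasing order, and record for each whether it lies in $J$ only, in $J'$ only, or in both. Call the result the pattern of $(J,J')$. It is a word of length at most $2k$ in three symbols, so there are at most $3^{2k+1}$ patterns. Given the pattern, $(N,J,J')$ is determined by the lengths of the gaps before, between and after the elements of $J\cup J'$. Summing over these lengths replaces each run of matrices $Q_0$ by $G_0$. The contribution of a pattern to~\eqref{square} is therefore at most
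\[
\prod_{l:\,j'_l\in J}\pi(z_l)\;\cdot\;e_S^\top G_0Q_{y_1}G_0\cdots Q_{y_n}G_0\,e_S ,
\]
where $y_1\cdots y_n$ is the word $\bz$ with one extra letter $z_l$ inserted for each $j'_l\notin J$. We delete the extra letters one at a time, using $G_0Q_{z_l}G_0\leq2\pi(z_l)G_0$. What remains is the product in~\eqref{nuz}. So each pattern contributes at most $2^k\nu(\bz)\prod_{l=1}^k\pi(z_l)$. Dividing by $\nu(\bz)$ and summing over patterns and words, we get
\[
\sum_{\bz,\bs}\frac{\nu(\bz,\bs)^2}{\nu(\bz)\nu(\bs)}\leq3\sum_{k\geq1}\Big(18\sum_z\pi(z)\Big)^k .
\]
If $c_0$ is small, the claim follows from Lemma~\ref{l:pi}.
\end{proof}

We turn to Theorem~\ref{t:gen}. Suppose first that $p_1p_2\leq c_2$, with $c_2$ small, and label the sets so that $p_1\leq p_2$. Let $r=\ell/3$. Then $K_1$ is $r$-thin, and in particular $r\geq2$. Put $V_i=K_i^{(r)}$ and $S=\partial_eV_1\cup\partial_eV_2$. The two sets $V_i\cup\partial_eV_i$ are disjoint, so $\partial_eV_i\subset S\subset V_i^c$. We restrict $\nu$ to the trajectories that visit $S$, which include all those visiting $K_1\cup K_2$.

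Let $\HH_i\subset L^2(\nu)$ consist of the functions of $\xi|_{K_i}$ that vanish when $\xi$ misses $K_i$. Let $A_i:\HH_i\to L^2(\nu)$ be the conditional expectation given the skeleton. If $K_i$ is $r$-thin, the sum in Proposition~\ref{p:HS} is the squared Hilbert--Schmidt norm of this conditional expectation on the closed span of the indicators of the words of strings. That space contains $\HH_i$, so $\|A_i\|^2_{\HS}\leq Cp_i$. If $K_2$ is not $r$-thin, then $p_2\geq c$, and the operator norm still satisfies $\|A_2\|^2\leq1\leq Cp_2$. In either case, $A=A_1^*A_2$ satisfies
\begin{equation}\label{AHS}
\|A\|^2\leq\|A\|_{\HS}^2\leq\|A_1\|_{\HS}^2\,\|A_2\|^2\leq Cp_1p_2\leq\tfrac12 .
\end{equation}

The list $\xi|_{K_i}$ is determined by the bridges starting in $\partial_eV_i$. Hence $\xi|_{K_1}$ and $\xi|_{K_2}$ are independent given the skeleton, and
\begin{equation}\label{factor}
\nu(\phi_1\phi_2)=\langle A_1\phi_1,A_2\phi_2\rangle=\langle\phi_1,A\phi_2\rangle,\qquad\phi_i\in\HH_i .
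\end{equation}
If $F\in L^2(\bP_i)$, then $F^{(n)}\in\HH_i^{\otimes n}$. Define
\[
\iota_iF=\Big(\sqrt{u^n/n!}\;F^{(n)}\Big)_{n\geq1}\in\bigoplus_{n\geq1}\HH_i^{\otimes n},\qquad \Gamma=\bigoplus_{n\geq1}A^{\otimes n}.
\]
By~\eqref{fock} and~\eqref{factor},
\[
\|\iota_iF\|^2=\Var F,\qquad \Cov(F_1,F_2)=\langle\iota_1F_1,\Gamma\iota_2F_2\rangle .
\]
Since $\|\Gamma\|=\|A\|$, part (i) follows from~\eqref{AHS}. Separating the term $n=1$, we also obtain a bound that will be needed in Section~\ref{s:p3}:
\begin{equation}\label{first}
\Big|\Cov(F_1,F_2)-u\,\nu\big(F_1^{(1)}F_2^{(1)}\big)\Big|\leq Cp_1p_2\sqrt{\Var F_1\,\Var F_2}\qquad\text{if }p_1p_2\leq c_2 .
\end{equation}

Let $\Delta=\bP-\bP_1\otimes\bP_2$. In the orthonormal bases of normalized indicators of points, the operator $\iota_1^*\Gamma\iota_2$ has entries $\Delta(n_1,n_2)/\sqrt{\bP_1(n_1)\bP_2(n_2)}$. The maps $\iota_i$ are contractions, so
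\[
\chi^2=\|\iota_1^*\Gamma\iota_2\|_{\HS}^2\leq\sum_{n\geq1}\|A\|_{\HS}^{2n}\leq Cp_1p_2 .
\]
This is (ii). When $p_1p_2>c_2$, part (i) follows from the Cauchy--Schwarz inequality.

For (iii), let $t_i=\IP[\I^u_{K_i}\neq\emptyset]\leq1\wedge u\kappa_i$, and let $W$ be the sum of $|\Delta(n_1,n_2)|$ over the pairs in which both configurations are nonempty. Every row and every column of $\Delta$ sums to zero. Hence the pairs in which only $n_1$, only $n_2$, or both are empty contribute at most $W$ each to $\sum|\Delta|$, and $\dtv(\bP,\bP_1\otimes\bP_2)\leq2W$. By Cauchy--Schwarz, $W\leq\sqrt{\chi^2t_1t_2}$. Also, $W\leq(t_1\wedge t_2)+t_1t_2\leq2\sqrt{t_1t_2}$. The first bound gives (iii) when $p_1p_2\leq c_2$, and the second when $p_1p_2>c_2$. \qed

\medskip
To deduce Corollary~\ref{c:cov}, note that
\begin{equation}\label{varb}
\Var f_i(\I^u_{K_i})\leq\IE\big[(f_i(\I^u_{K_i})-f_i(\emptyset))^2\big]\leq t_i\leq1\wedge u\kappa_i,
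\end{equation}
and apply Theorem~\ref{t:gen}(i). \qed

\section{Proof of Theorem~\ref{t:low}}\label{s:p3}

In this section, constants may also depend on $u_0$.

\subsection{The covariance}

Let $L=L(d,u_0)$ be large. We first reduce the problem to the case
\begin{equation}\label{small}
\diam(K_i)\vee1\leq\ell/L,\qquad i=1,2 .
\end{equation}
If $\ell\leq L$, then $\E\leq u\kappa_1\kappa_2\leq C(L)u$. Take $x_i\in K_i$ with $\|x_1-x_2\|=\ell$. By~\eqref{last}, $\capa(\{x_1,x_2\})=2/(g(0,0)+g(x_1,x_2))$. So the indicators of the events $\{x_i\in\I^u\}$ have covariance
\[
e^{-2u/(g(0,0)+g(x_1,x_2))}-e^{-2u/g(0,0)}\geq c(L)\,u,
\]
and we are done. If $\ell>L$, cut each $K_i$ into at most $CL^d$ parts of diameter at most $\ell/L$, and keep a part of largest capacity. By subadditivity, this capacity is at least $cL^{-d}\kappa_i$. The new distance lies in $[\ell,3\ell]$, so $\E$ decreases by at most a factor $C(L)$. We may thus assume~\eqref{small}, which implies $p_i=\kappa_i/\ell^{d-2}\leq CL^{2-d}$. From now on, constants do not depend on $L$.

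Fix $i$, and write $e=e_{K_i}$ and $\sigma_i=1\vee\sqrt{u\kappa_i}$. For a path $\xi$, let $Y(\xi)$ be the $e$-measure of its range, and let $Z=e(\I^u_{K_i})$. A walk from $v$ visits both $x$ and $y$ with probability at most $(g(v,x)+g(v,y))g(x,y)$. By~\eqref{last} and~\eqref{poinc},
\begin{equation}\label{Y2}
E_e[Y(X)^2]\leq2\kappa_i,\qquad \Var Z\leq2u\kappa_i\leq2\sigma_i^2 .
\end{equation}
Let $V_i=K_i^{(\ell/3)}$, and let $X^i$ be the walk stopped at $T_{V_i}$. For $x\in K_i$ and $L$ large, $\sum_ve(v)g_{V_i}(v,x)=1-E_x[h_{K_i}(X_{T_{V_i}})]\geq\frac12$. Hence
\begin{equation}\label{Y1}
E_e[Y(X^i)]=\sum_{v,x}e(v)\frac{g_{V_i}(v,x)}{g_{V_i}(x,x)}e(x)\geq\frac{\kappa_i}{2g(0,0)} .
\end{equation}

Let $\varphi(s)=\min\{1,\max\{0,(s+2)/4\}\}$. For a constant $M$ to be chosen, define
\[
F_i=f_i(\I^u_{K_i})=\varphi\Big(\frac{Z-\IE Z}{M\sigma_i}\Big).
\]
The function $f_i$ is increasing. The quantity $F_i^{(1)}(\xi)$ is the mean increase of $F_i$ when the range of $\xi$ is added to $\I^u$. It makes sense for any path, is nonnegative, and increases with the range of $\xi$.

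By~\eqref{Y2}, the event $\{|Z-\IE Z|\leq M\sigma_i\}$ has probability at least $1-2M^{-2}$. On this event, increasing $Z$ by $y\in[0,Y(\xi)]$ increases $F_i$ by at least
\[
\frac{y\wedge M\sigma_i}{4M\sigma_i}\geq\frac{y-Y(\xi)^2/M}{4M\sigma_i}.
\]
When $\xi$ is added, $y$ is the $e$-measure of the vacant sites in its range. Each site is vacant with probability $e^{-u/g(0,0)}\geq e^{-u_0}$. Therefore
\[
F_i^{(1)}(\xi)\geq\frac1{4M\sigma_i}\Big[\big(e^{-u_0}-2M^{-2}\big)Y(\xi)-\frac{Y(\xi)^2}{M}\Big].
\]
Taking $M=M(d,u_0)$ large, we deduce from~\eqref{Y2} and~\eqref{Y1} that
\begin{equation}\label{infl}
E_{e_{K_i}}\big[F_i^{(1)}(X^i)\big]\geq c\,\kappa_i/\sigma_i .
\end{equation}

For $y\in\partial_eV_1$, the Markov property at $H_{K_2}$, together with~\eqref{harm} and~\eqref{infl}, gives $E_y[F_2^{(1)}(X)]\geq c\,\ell^{2-d}\kappa_2/\sigma_2$. We now follow a trajectory from its first visit to $K_1$ and split it at $T_{V_1}$. By monotonicity,
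\[
u\,\nu\big(F_1^{(1)}F_2^{(1)}\big)\geq u\,E_{e_{K_1}}\big[F_1^{(1)}(X^1)\big]\min_{y\in\partial_eV_1}E_y\big[F_2^{(1)}(X)\big]\geq c\,\frac{u\kappa_1\kappa_2}{\sigma_1\sigma_2\,\ell^{d-2}}=c\,\E .
\]
By~\eqref{varb}, the error term in~\eqref{first} is at most $C\sqrt{p_1p_2}\,\E\leq CL^{2-d}\E$. Choosing $L$ large proves part~(i).

\subsection{The NS processes}

We use the notation of Section~\ref{s:p1}. In both soups, the traces on $K_1$ and $K_2$ are independent. When one law is replaced by another, the covariance of two $[0,1]$-valued functions changes by at most three times the total variation distance (cf.~\cite[Proposition 7.1]{BGP19}). So part (i) gives
\begin{equation}\label{lowboth}
\dtv(\I^u_K,\N^u_K)\wedge\dtv(\I^u_K,\M^u_K)\geq c\,(1\wedge u\kappa_1)\,p .
\end{equation}

Now let $K_1=\BB_t(0)$. If $u\kappa_1\leq1$ or $t$ is bounded, then $\delta\sqrt{u\kappa_1}\leq C$ and~\eqref{lowboth} suffices. We may thus assume that $u\kappa_1\geq1$ and that $t$ is large, so that $\kappa_1\asymp t^{d-2}$ and $\delta\asymp t/\ell$. Put $\eta=\sqrt{u\kappa_1}\,p\delta$. We will prove that
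\begin{equation}\label{goal}
\dtv(\N^u_K,\M^u_K)\geq c\,(1\wedge\eta).
\end{equation}
Then~\eqref{NS2} gives $\dtv(\I^u_K,\M^u_K)\geq c(1\wedge\eta)-Cp$. Combined with~\eqref{lowboth}, this yields $\dtv(\I^u_K,\M^u_K)\geq c\,(p+(1\wedge\eta))$, which completes the proof.

Let $\sA=\{x\in K_1:\langle x,\hat x\rangle\geq t\|\hat x\|/2\}$, so that $|\sA|\geq ct^d$. For $x\in\sA$, we compare $\Phi(x)$ and $\Phi(-x)$ using~\eqref{Phi}. If $y\in K_2$, then $k(\pm x,y)=g(\pm x,y)$ and $\|x+y\|^2-\|x-y\|^2=4\langle x,y\rangle\geq t\|\hat x\|$. By~\eqref{green}, $k(x,y)-k(-x,y)\geq c\delta\ell^{2-d}$. If $y\in K_1$, then $|k(x,y)-k(-x,y)|\leq C\delta\ell^{2-d}$ by~\eqref{harnack}. Moreover, $\sum_{y\in K_1}k(x,y)e_{K_1}(y)$ is an even function of $x\in K_1$. Together with~\eqref{defect}, these facts give
\begin{equation}\label{tilt}
\Phi(x)-\Phi(-x)\geq cp\delta-Cp^2\delta\geq cp\delta,\qquad x\in\sA .
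\end{equation}
The constants here depend only on $d$, and the last step holds if $\delta_0$ is small.

For $x\in K_1$, \eqref{last} and~\eqref{Phi} give $\sum_ye_{K,V}(y)g_V(y,x)=1$ and $\sum_ye_K(y)g_V(y,x)=1-\Phi(x)$. By~\eqref{intens},
\[
\IP[x\notin\N^u_K]=\exp\Big(-\frac{u}{g_V(x,x)}\Big),\qquad \IP[x\notin\M^u_K]=\exp\Big(-\frac{u(1-\Phi(x))}{\bar a\,g_V(x,x)}\Big),
\]
and $g_V(x,x)=g_V(-x,-x)\in[1,g(0,0)]$. Let $\Pi$ and $\Pi'$ be the laws of $\N^u_K$ and $\M^u_K$, and consider the statistic $Z(B)=|B\cap(-\sA)|-|B\cap\sA|$. Its mean under $\Pi$ is zero. By~\eqref{tilt}, its mean $\beta$ under $\Pi'$ satisfies
\[
\beta\geq c\,ut^dp\delta\geq c\,\sigma\eta,\qquad\text{where }\sigma^2=ut^{d+2}.
\]

Adding an excursion changes $Z$ by at most the time that the excursion spends in $K_1$. The $j$-th moment of this time is at most $j!\,(\max_x\sum_{y\in K_1}g(x,y))^j\leq Ct^{2j}$ for $j\leq4$. Both soups have total intensity at most $Cut^{d-2}$. Under either law, let $\bar Z$ be $Z$ minus its mean. Applying~\eqref{poinc} to $Z$ and then to $\bar Z^2$, and using $ut^{d-2}\geq c$, we get
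\[
\Var Z\leq C\sigma^2,\qquad \Var(\bar Z^2)\leq C\sigma^2\Var Z+Cut^{d+6}\leq C\sigma^4 .
\]
Hence $\Pi(Z^4)+\Pi'(Z^4)\leq C(\sigma^2+\beta^2)^2$. Two applications of the Cauchy--Schwarz inequality give
\[
\beta^2\leq\sum|\Pi-\Pi'|\;\sum Z^2|\Pi-\Pi'|\leq2\,\dtv(\Pi,\Pi')\;\dH(\Pi,\Pi')\,\big(2\Pi(Z^4)+2\Pi'(Z^4)\big)^{1/2}.
\]
By~\eqref{NM}, $\dH(\Pi,\Pi')\leq C(1\wedge\eta)$. Therefore
\[
\dtv(\Pi,\Pi')\geq\frac{c\,\beta^2}{(1\wedge\eta)(\sigma^2+\beta^2)}\geq c\,\frac{1\wedge\eta^2}{1\wedge\eta}=c\,(1\wedge\eta),
\]
which is~\eqref{goal}. \qed

\end{document}
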